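\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Smoothness and jumps of the fixation probability for zero-temperature Glauber dynamics on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Run zero-temperature Glauber dynamics on the $d$-regular tree from i.i.d.\ spins with density $p$ of $+1$. Let $\theta(p)$ be the probability that a given spin does not fixate to $-1$, and let $p_c$ be the threshold for $\theta>0$. Damron and Sen proved that $\theta$ is absolutely continuous for $d=3$, and asked whether it is differentiable and whether continuity persists in higher degree. We answer both questions. For $d=3$, we show that $\theta$ is continuously differentiable on $[0,1]$ and real-analytic except at $p_c$ and $1-p_c$. As $p\downarrow p_c$ one has $\theta'(p)\asymp p-p_c$, so the critical exponent is $2$. For every $d\geq4$, on the other hand, $\theta$ jumps at $p_c$. We also prove that the limiting spins on the $3$-regular tree mix at an exponential rate for every $p$.
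\end{abstract}

\section{Introduction}

\subsection{The model}

Let $\T_d$ be the $d$-regular tree, $d\geq3$, with a distinguished vertex $o$. Under $\P_p$, the initial spins $\sigma_x(0)\in\{-1,+1\}$ are independent and equal to $+1$ with probability $p$. The vertices carry independent rate-one Poisson clocks. When its clock rings, a vertex adopts the spin held by the majority of its neighbors. If $d$ is even, ties are decided by fair coins. Put
\[
\theta(p)=\P_p\big(\sigma_o(t)=+1\text{ for arbitrarily large }t\big),\qquad p_c=\sup\{p:\theta(p)=0\}.
\]
The function $\theta$ is nondecreasing. For odd $d$, a.s.\ every spin flips finitely often, by a theorem of Nanda, Newman and Stein \cite{NNS}. In that case $\theta(p)=\P_p(\sigma_o(\infty)=+1)$, and $\theta(p)+\theta(1-p)=1$.

For $d=3$, Howard \cite{Howard} showed that $0<p_c<1/2$, and the main theorem of Damron and Sen \cite{DS} states that $\theta$ is absolutely continuous. Our aim is to find the exact regularity of $\theta$ on $\T_3$, and to decide for which $d$ it is continuous.

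\subsection{Main results}

\subsubsection{Results for degree three}

\begin{thm}\label{thm: smooth}
Let $d=3$. The function $\theta$ is continuously differentiable on $[0,1]$ and real-analytic on $(p_c,1-p_c)$. There are $c,C\in(0,\infty)$ such that
\[
c\,(p-p_c)(1-p_c-p)\leq\theta'(p)\leq C\,(p-p_c)(1-p_c-p)\qquad\text{for } p\in[p_c,1-p_c].
\]
In particular $\theta'(p_c)=0$, and $\theta(p)\asymp(p-p_c)^2$ as $p\downarrow p_c$.
\end{thm}

Here $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. Outside $(p_c,1-p_c)$ the function is $0$ or $1$, so it has no second derivative at $p_c$ or $1-p_c$. The theorem answers the first open problem of \cite{DS}. Analyticity is proved in Section~\ref{sec: analytic}, and the bounds on $\theta'$ in Section~\ref{sec: critical}.

The estimate behind analyticity also controls correlations. Let $\alpha_{r,R}(p)$ be the supremum of $|\P_p(A\cap B)-\P_p(A)\P_p(B)|$, where $A$ is determined by the spins $\sigma_x(\infty)$ with $\mathrm{dist}(o,x)\leq r$, and $B$ by those with $\mathrm{dist}(o,x)\geq R$. It was shown in \cite{DS} that $\alpha_{r,R}(p)\to0$ as $R\to\infty$ for almost every $p$. The fourth and fifth problems there ask for every $p$ and for an exponential rate.

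\begin{thm}\label{thm: mixing}
Let $d=3$. For every $p\in[0,1]$ there are $c,C\in(0,\infty)$ such that $\alpha_{r,R}(p)\leq C^{r+1}e^{-cR}$ for all integers $0\leq r\leq R$.
\end{thm}

\subsubsection{Results for higher degree}

The third problem of \cite{DS} asks whether $\theta$ is continuous for odd $d\geq5$. It is not, and parity plays no role.

\begin{thm}\label{thm: jump}
Let $d\geq4$. Then $p_c>0$ and $\theta(p_c)>0$, so $\theta$ is discontinuous at $p_c$. Moreover,
\[
\theta(p_c)\geq\frac12-\frac{2\sqrt{d-1}}{d}.
\]
\end{thm}

Thus $\theta$ is continuous if and only if $d=3$. For odd $d$ one has $\theta(p_c)\leq\theta(1/2)=1/2$, so the size of the jump tends to $1/2$ along odd $d$. The proof is in Section~\ref{sec: jump}. We do not decide whether $p_c<1/2$ for $d\geq4$.

\subsection{Relation to other work}

The proof in \cite{DS} uses the median process, which couples all values of $p$ and was studied on other graphs by Amir, Baldasso and Beilin \cite{ABB}. Our proof does not use this process, and it reproves continuity along the way. We do borrow two devices from \cite{DS}: arranging the spins and clocks of a subtree so that its root displays a prescribed sequence of spins, and deducing mixing from a pair of resamplings. Counting flips by means of disagreeing edges goes back to \cite{NNS}.

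Subtrees are conditionally independent given the trajectories of the vertices to which they are attached. This is the basis of the dynamic cavity method of Kanoria and Montanari \cite{KM}; see \cite{GR} for related Markov properties in continuous time. The fixed-point equation of Section~\ref{sec: analytic} is a pathwise form of the cavity recursion, and a recursive distributional equation in the sense of \cite{AB}. Our main new estimate, Proposition~\ref{prop: transmit}, shows that its linearization has spectral radius below one.

In large degree, Caputo and Martinelli \cite{CM} proved that $p_c\to1/2$. For synchronous updates and large $d$, an expansion argument in \cite[Section~1.2]{KM} shows that a sufficiently small minority dies out. The proof of Theorem~\ref{thm: jump} rests on a statement of the same kind for all $d\geq4$. It uses the known fact that sparse factors of i.i.d.\ have average degree at most $2+o(1)$; see \cite{Rahman,CHV} for entropy bounds of this type.

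\subsection{Boundary conditions and other tools}\label{sec: tools}

The \emph{data} of a set of vertices are its initial spins and clocks. We often run the dynamics on a subset of the tree, with prescribed trajectories on its outer boundary. These are right-continuous, with finitely many jumps in bounded intervals. A boundary vertex with a constant trajectory is \emph{frozen}. All these processes use the same data, and $\sigma$ denotes the one on the whole tree. We use three standard facts (see \cite{Liggett} and \cite[Section~1.4]{DS}).
\begin{itemize}
\item \emph{Consistency.} A process is the unique solution of its update rules. Its restriction to a subset is therefore the process on that subset driven by the actual boundary trajectories.
\item \emph{Attractiveness.} Raising initial spins or boundary trajectories raises all spins at all times.
\item \emph{Finite speed.} Differences between processes spread only along \emph{chronological} paths, whose vertices ring in succession. A given path of $k$ vertices is chronological within $[0,t]$ with probability at most $t^k/k!$. Hence a.s.\ there is no infinite chronological path in bounded time, and probabilities concerning finitely many spins at a fixed time are continuous in $p$.
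\end{itemize}

In estimates involving a length $n$, an event is \emph{negligible} if its probability is $O(8^{-n})$. If $n$ independent events each have probability at most $\delta$, then more than $\eps n$ of them occur with probability at most $2^n\delta^{\eps n}$. This is negligible when $\delta$ is small in terms of $\eps$.

We write $\pm$ for $\pm1$. Until Section~\ref{sec: jump}, $d=3$.

\section{Branches and segments}\label{sec: branches}

Deleting an edge leaves two \emph{branches}. Each is a rooted binary tree, whose boundary is the parent of its root. A \emph{segment} of length $n$ is given by a self-avoiding path $x_0,\dots,x_{n+1}$. For $1\leq i\leq n$, let $y_i$ be the third neighbor of $x_i$, and call the branch rooted at $y_i$ with parent $x_i$ the $i$-th \emph{side branch}. The segment consists of $x_1,\dots,x_n$ and the side branches, and its boundary is $\{x_0,x_{n+1}\}$. A boundary trajectory matters only at the rings of the adjacent vertex, so there is no measurability problem in quantifying over boundary conditions.

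The \emph{plus process} of a branch or segment has its boundary frozen at $+$. It dominates every other process there. A vertex \emph{ends at} $\pm$ if it eventually keeps that spin, and it is \emph{steady} if it has spin $+$ at all times. An edge is steady if both its endpoints are. Consistency gives the following \emph{gluing rule}: an edge is steady if and only if each endpoint is steady in the process on its own side with the other endpoint frozen at $+$. In that case the two one-sided processes are restrictions of the original one.

For the plus process of a branch, put
\[
a(p)=\P_p(\text{the root ends at }+),\qquad b(p)=\P_p(\text{the root is steady}),
\]
and call the branch \emph{stable} if its root is steady. If the root starts at $+$ and the branches of both its children are stable, then the root is steady under every boundary condition. We call such a branch \emph{$+$rigid}. This has probability $pb(p)^2$. By symmetry, a branch is \emph{$-$rigid} with probability $(1-p)b(1-p)^2$.

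A vertex that ends at $+$ has two neighbors that do so. Hence
\begin{equation}\label{eq: theta_ab}
p\,b(p)^2\leq\theta(p)\leq3a(p)^2.
\end{equation}
If $a(p)>0$, then for some $T$ the root of a plus process has spin $+$ on $[T,\infty)$ with positive probability. If in addition its parent starts at $+$ and does not ring before $T$, the branch rooted at that parent is stable. So
\begin{equation}\label{eq: equivalent}
\theta(p)>0\iff a(p)>0\iff b(p)>0 .
\end{equation}

Call a flip of a vertex in a branch \emph{contrary} if the vertex agreed with its parent just before. Let $Y$ be the supremum, over boundary conditions, of the number of contrary flips of the root.

\begin{lem}\label{lem: flips}
For every $p$ there is $c>0$ with $\E_pe^{cY}<\infty$.
\end{lem}
\begin{proof}
Since $\theta(p)+\theta(1-p)=1$, we may assume by symmetry that $b(p)>0$. Fix a time $t$ and a boundary condition, and let $Y_v$ count the contrary flips of $v$ in $[0,t]$. Consider the number of children that disagree with $v$. A contrary flip of $v$ lowers it by two, other flips of $v$ do not raise it, and a flip of a child raises it only if that flip is contrary. So if $v',v''$ are the children of $v$, then
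\[
Y_v\leq1+\tfrac12(Y_{v'}+Y_{v''}).
\]
Let $v_0,v_1,\dots$ be an independent uniform descending path from the root, with expectation $\E'$. Let $\zeta$ be the first index such that $v_\zeta$ is steady under every boundary condition. Iterating the inequality gives
\[
Y_{v_0}\leq\E'\zeta+\E'\big[\#\{\text{rings of $v_n$ in }[0,t]\};\ \zeta>n\big].
\]
If $v_{2j},v_{2j+1}$ start at $+$ and the two branches hanging off the path at these vertices are stable, then $\zeta\leq2j$. These events are independent, with probability $(pb(p))^2$. So $\zeta$ has a geometric tail, and the last term above tends to $0$ in $L^1$ as $n\to\infty$. The bound does not depend on the boundary condition and $t$ is arbitrary, so $Y\leq\E'\zeta$ a.s. Jensen's inequality finishes the proof.
\end{proof}

Every flip of a vertex lowers the number of disagreeing edges at that vertex. It follows from Lemma~\ref{lem: flips} that a.s.\ each vertex of a branch or segment flips finitely often under every eventually constant boundary condition. Similarly, by counting disagreements on the $2n+1$ edges that meet $\{x_1,\dots,x_n\}$, we find that in $\sigma$,
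\begin{equation}\label{eq: total_flips}
\#\{\text{flips of }x_1,\dots,x_n\}\leq2n+1+(\text{a sum of $n+2$ independent copies of }Y).
\end{equation}

Given $\eps>0$, call $i$ a \emph{middle} index if $\eps n<i\leq(1-\eps)n$. Say that the segment is \emph{shielded} until time $t$ if neither $x_1,\dots,x_{\lceil\eps n\rceil}$ nor $x_n,\dots,x_{n+1-\lceil\eps n\rceil}$ is chronological within $[0,t]$. For fixed $\eps$ and $t$, failure of shielding is negligible. On a shielded segment, every process agrees with $\sigma$ up to time $t$ on the middle vertices and their side branches.

We end with a counting identity. Call $i$ \emph{aligned} at time $t$ if
\[
\sigma_{x_i}(t)=\sigma_{x_{i+1}}(t)\neq\sigma_{y_i}(t).
\]
For $\eta\in(0,1/4]$, let $w_i=1-\eta$ if $i$ is aligned, $w_i=1/2$ if $\sigma_{x_{i+1}}(t)=\sigma_{y_i}(t)$, and $w_i=\eta$ otherwise. Put $W=w_1\cdots w_n$.

\begin{lem}\label{lem: kraft}
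For all $p$ and $t$, $\E_pW=2^{-n}$. Consequently
\[
\P_p(\text{at most $\eps n$ indices are not aligned at time }t)\leq2^{-n}(1-\eta)^{-n}\eta^{-\eps n}.
\]
\end{lem}
\begin{proof}
Given $x_0,\dots,x_i$, the values of $w_i$ for the two choices of $x_{i+1}$ add up to one. So the sum of $W$ over the $2^n$ continuations of $(x_0,x_1)$ is one, and all terms have the same mean. On the event in question, $W\geq(1-\eta)^n\eta^{\eps n}$.
\end{proof}

\section{Transmission along a segment}\label{sec: transmit}

A segment of length $n$ \emph{transmits} if, for some boundary condition at $x_{n+1}$, the processes with $x_0$ frozen at $+$ and at $-$ differ at $x_n$ at some time. Let $q_n$ be the probability of this event. If the segment does not transmit, then by attractiveness nothing that happens at $x_0$ can affect $x_n$.

\begin{prop}\label{prop: transmit}
If $\theta(p)>0$ and $\theta(1-p)>0$, there are $c,C\in(0,\infty)$ such that $q_n\leq C2^{-n}e^{-cn}$ for all $n$.
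\end{prop}

We will show that a transmitting segment is mostly aligned at a late time. Lemma~\ref{lem: kraft} then gives $q_n\leq2^{-n}e^{o(n)}$. To gain an exponential factor, we show that many side branches could have spoiled the alignment without changing any trajectory on the path. In this section $p$ is fixed and $n$ is large.

\subsection{Most indices settle}

Call $i$ \emph{good} at time $t$ if the following hold in $\sigma$.
\begin{enumerate}
\item[(G1)] At time $t$, $x_i$ agrees with at least two of its neighbors.
\item[(G2)] If $x_i$ is frozen at $\sigma_{x_i}(t)$ from time $t$ on, then $y_i$ never flips after $t$.
\end{enumerate}

\begin{lem}\label{lem: settle}
For $\eps>0$ and $s\geq0$ there is a finite set $\mathcal T\subset[s,\infty)$, not depending on $n$, with the following property. Outside a negligible event, there is $t\in\mathcal T$ at which all but $\eps n$ indices are good.
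\end{lem}
\begin{proof}
By Lemma~\ref{lem: flips} and \eqref{eq: total_flips}, there is $K$ such that $x_1,\dots,x_n$ flip at most $Kn$ times in total, outside a negligible event. Take an integer $M\geq12K/\eps$. We choose times $s=s_0<s_0'<s_1<s_1'<\dots<s_M$ in turn. Call $i$ \emph{calm} in window $j$ if $x_i$ rings in $(s_j',s_{j+1}]$, and if $y_i$ has no flip after $s_j'$ under any boundary condition for its branch that is constant on $[s_j,\infty)$.

The vertex $y_i$ rings finitely often before $s_j$. So only finitely many such boundary conditions can be told apart, and under each of them $y_i$ flips finitely often. We can therefore choose $s_j'$, and then $s_{j+1}$, so that $i$ is calm with probability as close to one as we like. These events are independent for different $i$. We may thus arrange that, outside a negligible event, at most $\eps n/2$ indices fail to be calm in each window.

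Some interval $(s_j,s_{j+1}]$ contains at most $Kn/M$ flips of $x_1,\dots,x_n$. If $i$ is calm in this window and none of $x_{i-1},x_i,x_{i+1}$ flips in it, then $i$ is good at time $s_{j+1}$. At most $\eps n/2+3Kn/M+2\leq\eps n$ indices are excluded. Take $\mathcal T=\{s_1,\dots,s_M\}$.
\end{proof}

A \emph{barrier} at time $t$ is a pair of middle indices $i<j$ such that $x_i,\dots,x_j,y_i,y_j$ all have the same spin in $\sigma(t)$ and (G2) holds at $i$ and $j$. Suppose that there is a barrier at time $t$ and that the segment is shielded until $t$. Under any boundary condition, none of these vertices can be the first among them to flip after $t$. The trajectory of $x_j$ then does not depend on the boundary condition, so the segment does not transmit.

\begin{lem}\label{lem: structure}
Suppose that there is no barrier at any time up to $t^*$, and that all but $\eps'n$ indices are good at a time $t\leq t^*$. Here $\eps'\geq\eps$, and $\eps$ is the constant defining the middle indices. Then:
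\begin{enumerate}
\item all but $8\eps'n$ indices are middle, good and aligned at time $t$;
\item if $i-1,i,i+1$ are middle, good and aligned at time $t$, then $x_i$ does not flip in $(t,t^*]$.
\end{enumerate}
\end{lem}
\begin{proof}
The good middle indices form at most $\eps'n+1$ maximal runs of consecutive indices. Divide a run into maximal blocks on which $\sigma_{x_i}(t)$ is constant. Suppose that a block has neighboring blocks on both sides. By (G1) it has at least two indices, and $y_i$ agrees with $x_i$ at both of its ends. This is a barrier. So a run has at most two blocks. Each block has at most one index at which $y_i$ agrees with $x_i$, since two would again form a barrier. All other indices of the block, except possibly the last, are aligned. The number of exceptions is at most $\eps'n+(2\eps n+1)+4(\eps'n+1)\leq8\eps'n$.

For item 2, say that $x_{i-1},x_i,x_{i+1}$ have spin $+$ at time $t$. By (G2) and attractiveness, $y_{i-1},y_i,y_{i+1}$ keep the spin $-$ forever, whatever their parents do. If $x_i$ flips to $-$, one of $x_{i\pm1}$ has spin $-$ at that moment, and the two indices form a barrier.
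\end{proof}

\subsection{Proof of Proposition~\ref{prop: transmit}}

\noindent\textbf{Step 1: simple indices.}
Apply Lemma~\ref{lem: settle} with $1/100$ in place of $\eps$. Call the resulting set $\mathcal T_0$, and put $S=\max\mathcal T_0$. Let $r_1<\dots<r_k$ be the rings of $x_i$ in $(0,S]$, let $r_{k+1}$ be the next one, and put $r_0=0$. Call the clock \emph{regular} if $r_{j+1}-r_j\geq\beta$ for $0\leq j\leq k$. Fix $\beta\in(0,1]$ so small that, outside a negligible event, all but $n/8$ of the clocks of $x_1,\dots,x_n$ are regular. For $t\geq S+1$, call $i$ \emph{simple} at time $t$ if its clock is regular and $x_i$ does not flip in $(S,t]$.

Fix such a $t$. Let $\mathcal G$ be generated by the data outside the side branches and by the trajectories of $x_1,\dots,x_n$ on $[0,t]$. We claim that the side branches are independent given $\mathcal G$, and that there is $c_0=c_0(p,S,\beta)>0$, not depending on $t$, such that
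\begin{equation}\label{eq: insertion}
\P_p\big(\sigma_{y_i}(t)=\sigma_{x_i}(t)\mid\mathcal G\big)\geq c_0\qquad\text{if $i$ is simple at time }t.
\end{equation}

To see this, fix the outside data. There are finitely many candidates $\xi=(\xi_1,\dots,\xi_n)$ for the trajectories on $[0,t]$, and each determines the trajectories of $x_0$ and $x_{n+1}$. By consistency, $\xi$ occurs if and only if the following event $C_i$ occurs for every $i$: when the $i$-th side branch is driven by $\xi_i$, each update of $x_i$ in $[0,t]$ produces the value prescribed by $\xi_i$. The event $C_i$ depends only on that side branch. This proves independence, and the conditional law of the $i$-th side branch is $\P_p(\,\cdot\mid C_i)$.

Now let $i$ be simple. Put $\tau_j=\xi_i(r_j)$ for $1\leq j\leq k$, and $\tau_{k+1}=\xi_i(S)$. Number the levels of the side branch so that $y_i$ is level $0$. Following an idea from \cite{DS}, let $\Pi$ be the event that
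\begin{itemize}
\item for $1\leq j\leq k$, all vertices of level $j$ start with spin $\tau_j$;
\item all branches rooted at level $k+1$ are $\tau_{k+1}$-rigid;
\item for $1\leq j\leq k+1$, during $(r_{j-1},r_{j-1}+\beta)$ the vertices of levels $j-1,j-2,\dots,0$ ring once each, level by level in this order;
\item there are no other rings in levels $0,\dots,k$ before time $r_k+\beta$.
\end{itemize}
We have $k\leq S/\beta$ and $r_k+\beta\leq S+1$. By \eqref{eq: equivalent}, both kinds of rigidity have positive probability. So $\P_p(\Pi)\geq c_0(p,S,\beta)>0$.

On $\Pi$, the $j$-th round of rings copies $\tau_j$ from level $j$ up to $y_i$, whatever $x_i$ does. Thus $y_i$ has spin $\tau_j$ at time $r_j$ for $j\leq k$, and spin $\tau_{k+1}$ from time $r_k+\beta$ on. So at each ring of $x_i$ in $[0,t]$, the vertex $y_i$ holds the value prescribed by $\xi_i$. At least one of $x_{i\pm1}$ holds this value too, because $C_i$ is nonempty. Therefore $\Pi\subset C_i$, and \eqref{eq: insertion} follows.

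\medskip
\noindent\textbf{Step 2: the exponential gain.}
Choose $\eta\in(0,1/4]$, and then $\eps\in(0,1/100]$, so that
\[
\lambda:=(4/\eta)^{8\eps}(1-\eta)^{-1}(1-c_0/4)^{1/2}<1.
\]
For $t\geq S+1$, let $I=\{i:\sigma_{x_i}(t)=\sigma_{x_{i+1}}(t)\}$. Let $A_t$ be the event that at most $8\eps n$ indices are not aligned at time $t$, and that $I$ contains at least $n/2$ simple indices. We claim that
\begin{equation}\label{eq: gain}
\P_p(A_t)\leq2^{-n}\lambda^n.
\end{equation}
The set $I$ and the set of simple indices are $\mathcal G$-measurable. We may restrict to outcomes for which $\#I\geq(1-8\eps)n$ and $I$ contains at least $n/2$ simple indices. For $i\in I$ let $\pi_i=\P_p(i\text{ is aligned}\mid\mathcal G)$. Conditional independence gives
\[
\E_p[W\mid\mathcal G]\geq\eta^{8\eps n}(1-\eta)^n\prod_{i\in I}\frac{1+\pi_i}{2},\qquad
\P_p(A_t\mid\mathcal G)\leq4^{8\eps n}\prod_{i\in I}\frac{1+3\pi_i}{4}.
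\]
The second bound is Markov's inequality for $4^{-Z}$, where $Z$ counts the non-aligned indices in $I$. The ratio of the $i$-th factors is
\[
\frac{1+3\pi_i}{2+2\pi_i}\leq1-\frac{1-\pi_i}{4}.
\]
This is at most $1$, and by \eqref{eq: insertion} it is at most $1-c_0/4$ for simple $i$. Hence $\P_p(A_t\mid\mathcal G)\leq\lambda^n\E_p[W\mid\mathcal G]$, and Lemma~\ref{lem: kraft} gives \eqref{eq: gain}.

\medskip
\noindent\textbf{Step 3: conclusion.}
Apply Lemma~\ref{lem: settle} with this $\eps$ and $s=S+1$ to get a set $\mathcal T_1$, and put $t^*=\max\mathcal T_1$. Define the middle indices using $\eps$. Discard the negligible events above, and the event that the segment is not shielded until $t^*$.

If the segment transmits, there is no barrier up to time $t^*$. Lemma~\ref{lem: structure} at a time in $\mathcal T_0$, with $\eps'=1/100$, shows that all but $24n/100+2\leq n/4$ of the $x_i$ have no flip in $(S,t^*]$. So at least $5n/8$ indices are simple at every time in $\mathcal T_1$. The same lemma with $\eps'=\eps$ gives $t\in\mathcal T_1$ at which at most $8\eps n\leq n/8$ indices are not aligned. Then $A_t$ occurs. We conclude that $q_n\leq(\#\mathcal T_1)2^{-n}\lambda^n+O(8^{-n})$. \qed

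\section{Analyticity and correlation decay}\label{sec: analytic}

\subsection{The recursion for responses}

\begin{prop}\label{prop: analytic}
If $\theta(p)>0$ and $\theta(1-p)>0$, then $\theta$ and $b$ are real-analytic near $p$.
\end{prop}
\begin{proof}
The \emph{response} of a branch consists of the clock of its root and a table. For each finite sequence of $k\geq0$ signs, the table records the spin of the root after its $k$-th ring, when the parent shows those signs at the first $k$ rings. Responses take values in a standard Borel space. Let $\mu_p$ be their law.

The response of a branch is a measurable function $\Gamma$ of the initial spin of the root, its clock, and the responses of its two children. To compute it, perform the updates of these three vertices in chronological order, reading spins just before each ring. This defines $\Gamma$ for arbitrary inputs.

Consider the complex measures of total mass one on the space of responses, with the total variation norm. For $z\in\mathbb C$, let $\Phi_z(\mu)$ be the image under $\Gamma$ of
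\[
(z\delta_++(1-z)\delta_-)\otimes\mathrm{Poisson}\otimes\mu\otimes\mu .
\]
This is a continuous polynomial in $(z,\mu)$, and so are its iterates. Also $\Phi_p(\mu_p)=\mu_p$.

Let $\nu$ have total mass zero. The derivative of $\Phi_p^n$ at $\mu_p$ in the direction $\nu$ is a sum of $2^n$ terms, one for each vertex $v$ at depth $n$. The term for $v$ is obtained by using $\nu$ for the response at $v$ and the true law for everything else. Consider the segment with $x_0=v$ and with $x_n$ equal to the root. If it does not transmit, the response of the root does not depend on the response at $v$. This part of the term vanishes, since $\nu$ has mass zero. So the derivative has norm at most $2^nq_n$.

By Proposition~\ref{prop: transmit}, we may fix $n$ with $2^nq_n\leq1/4$. There is then $r>0$ such that $\Phi_z^n$ is $\frac12$-Lipschitz on $\{\|\mu-\mu_p\|\leq r\}$ for all $z$ in a disc around $p$. Shrink the disc so that $\|\Phi_z^n(\mu_p)-\mu_p\|\leq r/2$. Then $\Phi^n_z$ maps the ball into itself. The polynomials $z\mapsto\Phi_z^{nk}(\mu_p)$ therefore converge uniformly, as $k\to\infty$, to a holomorphic function $\tilde\mu_z$.

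For real $z$ in the disc, $\Phi_z^{nk}(\mu_p)$ is the law of the response when the initial density is $z$ at depths less than $nk$ and $p$ elsewhere. By finite speed, the clock and any finite part of the table are unaffected by the deep spins with probability tending to one. Hence $\tilde\mu_z=\mu_z$. Finally, $b(z)$ is the $\mu_z$-measure of a fixed set, and $\theta(z)$ is the measure of a fixed set under $(z\delta_++(1-z)\delta_-)\otimes\mathrm{Poisson}\otimes\mu_z^{\otimes3}$. Both are therefore analytic.
\end{proof}

The proposition applies to every $p\in(p_c,1-p_c)$. If $\theta(p_c)$ were positive, it would also apply at $p_c$. This is impossible, because $\theta$ vanishes on $[0,p_c)$ and $p_c>0$. We have recovered the result
\begin{equation}\label{eq: zero}
\theta(p_c)=0
\end{equation}
of \cite{DS}. Applied at $p=1/2$, the proposition also gives a new proof of Howard's inequality $p_c<1/2$.

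\subsection{Proof of Theorem~\ref{thm: mixing}}

If $p\notin(p_c,1-p_c)$, then $\sigma(\infty)$ is a.s.\ constant by \eqref{eq: zero} and symmetry, so $\alpha_{r,R}(p)=0$. Otherwise let $r\leq M<R$. As in \cite{DS}, form $\sigma^{(1)}$ by resampling the data outside the ball of radius $M$ around $o$, and $\sigma^{(2)}$ by resampling the data inside it. These two processes are independent, and each has the law of $\sigma$.

Pass from $\sigma$ to $\sigma^{(1)}$ by resampling the $3\cdot2^M$ outer branches one at a time. A single step can change a trajectory in the ball of radius $r$ only if the corresponding segment from depth $M$ to depth $r$ transmits. Similarly, $\sigma^{(2)}$ can differ from $\sigma$ at depth $R$ or more only if one of the segments from depth $M+1$ to depth $R$ transmits. So
\[
\alpha_{r,R}(p)\leq3\cdot2^Mq_{M-r+1}+3\cdot2^{R-1}q_{R-M}\leq C2^re^{-c(M-r)}+C2^Me^{-c(R-M)}.
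\]
Take $M=\lfloor\kappa R\rfloor$ with $\kappa>0$ small. If this is less than $r$, the asserted bound is trivial for suitable constants. \qed

\section{The critical point: proof of Theorem~\ref{thm: smooth}}\label{sec: critical}

We will show that $\theta\asymp b^2$ and $\theta'\asymp b$ just above $p_c$. In this section $p\in(p_c,p_1]$, where $p_1\in(p_c,1/2)$ will be decreased finitely many times. Constants do not depend on $p$.

\subsection{Plus spins at late times}

Let $B(T)$ be the event that, in the plus process of a branch, the root has spin $+$ at some time $t\geq T$.

\begin{lem}\label{lem: rare}
For every $\delta>0$ there are $T$ and $p_1>p_c$ such that $e^{-T}\leq\delta$ and $\P_p(B(T))\leq\delta$ for all $p\leq p_1$.
\end{lem}
\begin{proof}
Let $\alpha$ be the probability that the root has spin $+$ at time $T$ in the plus process. By \eqref{eq: equivalent} and \eqref{eq: zero}, $a(p_c)=0$. So $\alpha$ is small at $p_c$ for large $T$. By continuity and monotonicity, we can arrange that $\alpha\leq\min(1/8,\delta/5)$ for all $p\leq p_1$.

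Suppose that no infinite descending path of $-$ spins starts at a given child of the root at time $T$. The descending $-$ cluster of that child then has $k\geq0$ vertices and is cut off by $k+1$ vertices with spin $+$. Their branches are disjoint, and each of them has spin $+$ at time $T$ in its own plus process. There are at most $4^k$ possible clusters, so the probability is at most $\sum_k4^k\alpha^{k+1}\leq2\alpha$. If the root has spin $-$ and both children start such paths, then the root lies on a doubly infinite path of $-$ spins, which never changes. Hence $\P_p(B(T))\leq5\alpha$.
\end{proof}

\begin{lem}\label{lem: late}
For $p_1$ close to $p_c$, in the plus process of any segment,
\[
\P_p(x_i\text{ flips to $+$ at some time}\geq t)\leq Ce^{-t/2}.
\]
\end{lem}
\begin{proof}
Take $T$ from Lemma~\ref{lem: rare} with $\delta=1/4$. Suppose that $v_0=x_i$ flips to $+$ at time $t_0>T$. If its previous ring was after $T$, then two of its neighbors had spin $-$ at that ring. So some neighbor $v_1$ flips to $+$ at a time $t_1$ between these two rings of $v_0$. At that time $v_0$ has spin $-$, so both other neighbors of $v_1$ have spin $+$. If the previous ring of $v_1$ was after $T$, one of these two had spin $-$ at that ring. This gives $v_2$ and $t_2$, and so on.

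We obtain a finite self-avoiding path $v_0,\dots,v_k$ and times $t_0>\dots>t_k>t_{k+1}:=T$, such that $v_j$ rings at $t_j$ and does not ring in $(t_{j+1},t_j)$. For $1\leq j\leq k-1$, the third neighbor of $v_j$ has spin $+$ at time $t_j$. Its branch therefore satisfies $B(T)$, unless it contains a frozen vertex. That can happen for at most one $j$, namely where $(v_j)$ leaves the path $(x_j)$. These branches are disjoint from each other and from $(v_j)$. By the Mecke formula, the expected number of such structures with $t_0\in\mathrm ds$ is at most
\[
\sum_{k\geq0}3\cdot2^k\,4^{2-k}\,e^{-(s-T)}\frac{(s-T)^k}{k!}\,\mathrm ds=48e^{-(s-T)/2}\,\mathrm ds .
\]
Integrate over $s\geq t$.
\end{proof}

A segment of length $k$ has a \emph{route} by time $t$ if, in its plus process, $x_1,\dots,x_k$ ring and take the spin $+$ at times $s_1<\dots<s_k\leq t$. Let $\psi_k(t)$ be the probability of this, with $\psi_0=1$. Put $\psi_k=\sup_t\psi_k(t)$ and $\chi(t)=\sum_k2^k\psi_k(t)$.

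\begin{lem}\label{lem: route}
For every $\gamma>0$, if $p_1$ is close enough to $p_c$, then $\psi_k\leq C2^{-k}e^{\gamma k}$ and $\chi(t)\leq Ce^{7\gamma t}$.
\end{lem}
\begin{proof}
Choose $\eta$ and $\eps$ with $(1-\eta)^{-1}\eta^{-7\eps}\leq e^\gamma$. Apply Lemma~\ref{lem: rare} with a small $\delta$. Call $j$ \emph{bad} if the $j$-th side branch satisfies $B(T)$, or if $x_j$ does not ring in $(T,2T]$. Outside a negligible event, at most $\eps k$ indices are bad and the segment is shielded until $2T$.

On this event, a route has $s_j>2T$ for all middle $j$. Two adjacent vertices with middle indices that are not bad cannot both have spin $-$ at a time in $[T,2T]$. Indeed, their side neighbors have spin $-$ after $T$, so they would keep the spin $-$ forever. It follows that $x_j$ has spin $+$ at time $2T$ whenever $j-1,j,j+1$ are middle and not bad. Otherwise, at its last ring before $2T$, one of $x_{j\pm1}$ would have had spin $-$ as well. By shielding, all but $7\eps k$ indices are aligned in $\sigma(2T)$ when $k$ is large. Lemma~\ref{lem: kraft} gives the first bound. For the second, use the first when $k\leq6t$, and use $\psi_k(t)\leq t^k/k!$ when $k>6t$.
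\end{proof}

\subsection{Decomposition at steady edges}

Fix $T$ from Lemma~\ref{lem: rare} with $\delta=\delta_0$, a small absolute constant. For a segment of length $m$ and $3\leq j\leq m-3$, define two events.
\begin{itemize}
\item[$H_j$:] The vertices $x_j,x_{j+1}$ start at $+$ and do not ring in $[0,2T]$.
\item[$G_j$:] The vertices $x_{j-1},x_{j+2}$ ring in $(T,2T]$, and none of the side branches with indices $j-2,j-1,j+2,j+3$ satisfies $B(T)$.
\end{itemize}
In any process in which $x_1,\dots,x_m$ end at $+$, the event $G_j\cap H_j$ makes $\{x_j,x_{j+1}\}$ steady. Indeed, $x_{j+2}$ and $x_{j+3}$ never both have spin $-$ after $T$, since they would keep it. So $x_{j+2}$ takes the spin $+$ at every ring after $T$ at which $x_{j+1}$ has spin $+$. The same holds for $x_{j-1}$ and $x_j$. Thus $x_{j-1},\dots,x_{j+2}$ have spin $+$ at time $2T$, and none of them can be the first to flip afterward.

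Let $E_m$ be the event that $x_1,\dots,x_m$ end at $+$ in the plus process. Let $K_m$ be the event that $E_m$ occurs and no $G_j\cap H_j$ does, and let $K_0$ be the sure event. We will use two properties of $K_m$. First, it occurs whenever $x_1,\dots,x_m$ end at $+$ in some process and no edge between them is steady in that process. Second, it implies the corresponding event for each subsegment. So if $X\geq0$ depends only on the $i$-th side branch, then
\begin{equation}\label{eq: split}
\E_p[X;K_m]\leq\E_p[X]\,\P_p(K_{i-1})\,\P_p(K_{m-i}).
\end{equation}

\begin{lem}\label{lem: K}
There is $c_1>0$ such that, for $p_1$ close to $p_c$, $\P_p(K_m)\leq C2^{-m}e^{-c_1m}$.
\end{lem}
\begin{proof}
Use only the $\lfloor m/6\rfloor$ indices $j=3,9,15,\dots$. The corresponding $G_j$ are independent, and each fails with probability at most $6\delta_0$. Choose $\delta_0$ so that at least half of them occur outside a negligible event.

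Condition on all the data except the initial spins of these $x_j,x_{j+1}$ and their rings in $[0,2T]$. This determines the $G_j$. The $H_j$ remain independent, with probability at least $h_0=p_c^2e^{-4T}$. By attractiveness, changing the data at $x_j,x_{j+1}$ so that $H_j$ occurs cannot destroy $E_m$. Requiring $H_j$ to fail therefore multiplies the conditional probability by at most $1-h_0$, and this can be applied to one $j$ after another. Hence
\[
\P_p(K_m)\leq(1-h_0)^{\lfloor m/6\rfloor/2}\,\P_p(E_m)+O(8^{-m}).
\]
On $E_m$ there is a route. Apply Lemma~\ref{lem: route} with $\gamma$ small compared with $h_0$.
\end{proof}

Since $2^m\P_p(K_m)\to0$, a.s.\ every infinite self-avoiding path of vertices that end at $+$ contains a steady edge. Suppose that the root $x_1$ of a branch ends at $+$ in the plus process. Follow a descending path of vertices ending at $+$ to its first steady edge $\{x_m,x_{m+1}\}$. Then $K_m$ occurs, and the branch rooted at $x_{m+1}$ is stable. Therefore $a\leq b\sum_m2^m\P_p(K_m)\leq Cb$. With \eqref{eq: theta_ab}, this gives
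\begin{equation}\label{eq: compare}
a\asymp b,\qquad\theta\asymp b^2.
\end{equation}

Let $I_m$ be the event that, in the plus process of a segment of length $m\geq1$, the vertices $x_1,\dots,x_m$ end at $+$, both $x_1$ and $x_m$ are steady, and no edge between $x_1,\dots,x_m$ is steady. Then $I_m\subset K_m$. Let $N$ be the number of $y_i$ that end at $+$ in this process.

In a stable branch, start a \emph{walker} at the root $x_1$. At each step it moves to a uniformly chosen child among those that end at $+$, and it stops once it has crossed a steady edge. Fix a descending path $x_1,\dots,x_{m+1}$. By gluing, the branch is stable and this path is a possible walk exactly when $I_m$ occurs and the branch rooted at $x_{m+1}$ is stable. The walker then takes this path with probability $2^{-N}$. Summing over paths and dividing by $b>0$, we obtain
\begin{equation}\label{eq: identity}
\sum_{m\geq1}2^m\,\E_p[2^{-N};I_m]=1.
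\end{equation}

\subsection{The lower bound on $\theta'$}

Put $\kappa=\sum_m2^m\P_p(I_m,N=0)$. By \eqref{eq: identity}, \eqref{eq: split}, Lemma~\ref{lem: K} and \eqref{eq: compare},
\begin{equation}\label{eq: kappa}
0\leq1-\kappa\leq\sum_m2^m\,\P_p(I_m,N\geq1)\leq a\sum_m2^m\sum_{i=1}^m\P_p(K_{i-1})\P_p(K_{m-i})\leq Cb .
\end{equation}
Call $z$ \emph{pivotal} if $o$ ends at $+$ when $z$ starts at $+$, and ends at $-$ when $z$ starts at $-$. Raising the density on finite sets only, we get the Russo inequality $\theta'(p)\geq\sum_z\P_p(z\text{ is pivotal})$.

Fix a neighbor $x_0$ of $x_1=o$. For $L\geq0$ and each of the $2^{L+1}$ self-avoiding continuations $x_0,\dots,x_{L+2}$, put $z=x_{L+2}$ and fix a further vertex $x_{L+3}$. For a composition $L=m_1+\dots+m_n$ with $n\geq0$, consider the event that
\begin{itemize}
\item the two branches rooted at $x_0$ and $x_{L+3}$, pointing away from the path, are stable;
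\item the consecutive subsegments of $x_1,\dots,x_L$ with lengths $m_1,\dots,m_n$ satisfy the respective events $I_{m_l}\cap\{N=0\}$;
\item $x_{L+1}$ starts at $+$ and rings before $z$ does, and the side branches at $x_{L+1}$ and $z$ are $-$rigid.
\end{itemize}
If $z$ starts at $+$, all the pieces glue together. Then $o$ is steady and $y_1,\dots,y_L$ end at $-$. The steady edges determine the composition, so for a given $z$ these events are disjoint. If $z$ starts at $-$, then $x_{L+1}$ flips to $-$ at its first ring, and after that both vertices keep the spin $-$. By attractiveness $y_1,\dots,y_L$ still end at $-$. Hence so do $x_L,x_{L-1},\dots,x_1$ in turn, and $z$ is pivotal.

Since $b(1-p)\geq b(1/2)>0$, the third condition has probability bounded below. Summing over $z$ and over compositions, and using \eqref{eq: kappa}, gives
\begin{equation}\label{eq: lower}
\theta'(p)\geq c\,b^2\sum_{n\geq0}\kappa^n\geq c\,b(p).
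\end{equation}
The case $L=0$ of this construction needs only $b(p),b(1-p)>0$. It shows that
\begin{equation}\label{eq: positive}
\theta'>0\quad\text{on all of }(p_c,1-p_c).
\end{equation}

\subsection{The upper bound on $\theta'$}

Let $p_c<p<\bar p=p+h\leq p_1$. Sample \emph{upper} data with density $\bar p$. Obtain \emph{lower} data with density $p$ by changing each initial $+$ to $-$ independently with probability $h/\bar p$. Bars refer to the upper data. Let $D_m$ be the event that the upper and lower plus processes of a segment of length $m$ differ at some $x_i$ at some time.

\begin{lem}\label{lem: perturb}
For $p_1$ close to $p_c$, $\P(\bar K_m\cap D_m)\leq Ch\,2^{-m}e^{-cm}$.
\end{lem}
\begin{proof}
Let $F$ be the first time at which $x_1,\dots,x_m$ all have spin $+$ in the upper process. If the processes agree on these vertices up to time $F$, they agree on them forever. So on $\bar K_m\cap D_m$, the first difference on the path occurs by time $F$, say at $x_i$.

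Either the initial spin of $x_i$ was changed, or $y_i$ differs earlier. In the latter case, either the initial spin of $y_i$ was changed, or a child of $y_i$ differs earlier still. Continuing, we reach a vertex $z$ whose initial spin was changed. At each vertex strictly between $z$ and $x_i$, the first difference appears at a ring at which the upper process takes the spin $+$. So the segment with boundary vertices $z$ and $x_i$, directed from $z$, has a route by time $F$ for the upper data.

Let $M_i(t)$ be the number of vertices $z$ in the $i$-th side branch for which this segment has a route by time $t$. A union bound, conditional on the upper data, gives
\begin{equation}\label{eq: union}
\P(\bar K_m\cap D_m)\leq\frac h{\bar p}\,\E_{\bar p}\Big[m+\sum_{i=1}^mM_i(F);\,K_m\Big].
\end{equation}

Two routes from vertices $z,z'$ merge at the last common ancestor $w$ of $z$ and $z'$. They give routes in the segments from $z$ to $w$, from $z'$ to $w$, and from $w$ to $x_i$, some of which may be absent. These segments are disjoint. Summing over $w,z,z'$ yields $\E_{\bar p}M_i(t)^2\leq\chi(t)(1+2\chi(t))^2$. By \eqref{eq: split} and Lemmas~\ref{lem: route} and~\ref{lem: K},
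\[
\E_{\bar p}[M_i(t)^2;K_m]\leq C2^{-m}e^{21\gamma t}.
\]
Next, use Lemma~\ref{lem: K} for $t\leq8m$ and Lemma~\ref{lem: late} for $t>8m$ to get
\[
\P_{\bar p}(K_m,F\geq t)\leq C2^{-m}e^{-c_2(m+t)},\qquad c_2=\min(c_1/9,1/4).
\]
Decrease $p_1$ so that we may take $\gamma=c_2/42$. By the Cauchy--Schwarz inequality,
\[
\E_{\bar p}[M_i(F);K_m]\leq\sum_{t=0}^\infty\E_{\bar p}[M_i(t+1)^2;K_m]^{1/2}\,\P_{\bar p}(K_m,F\geq t)^{1/2}\leq C2^{-m}e^{-c_2m/2}.
\]
Insert this in \eqref{eq: union}.
\end{proof}

We first bound $\Delta=b(\bar p)-b(p)$. This is the probability that a branch is stable for the upper data but not for the lower data. On this event, run the walker in the upper process and let $x_1,\dots,x_{m+1}$ be its path. By gluing, either $D_m$ occurs, or the branch rooted at $x_{m+1}$ is stable for the upper data only. The latter event has probability $\Delta$ and is independent of the segment.

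Furthermore, for $m=1$ we may exclude the event that, in the lower data, $x_1$ starts at $+$ and its side branch is stable, because the lower root is then steady. On that event $\bar I_1$ occurs and $\bar N=1$. So it contributes $2\cdot\frac12\cdot pb(p)$ to the sum \eqref{eq: identity} at $\bar p$. Lemma~\ref{lem: perturb} now gives
\[
\Delta\leq Ch\,b(\bar p)+\big(1-pb(p)\big)\Delta .
\]
Thus $\Delta\leq Ch\,b(\bar p)/b(p)$. Since $b$ is analytic at $p$, it follows that
\begin{equation}\label{eq: b_lipschitz}
b'(p)\leq C.
\end{equation}

Now suppose that $o$ ends at $+$ for the upper data and at $-$ for the lower data. In the upper process, $o$ lies on a doubly infinite path of vertices that end at $+$. Follow it from $o$ in both directions to the first steady edges $\{x_0,x_1\}$ and $\{x_m,x_{m+1}\}$. For given $m$ there are at most $3m2^m$ such paths. The event $\bar I_m$ occurs, and the outer branches rooted at $x_0$ and $x_{m+1}$ are stable for the upper data. By gluing, either $D_m$ occurs or one of these two branches is not stable for the lower data. Therefore
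\[
\theta(\bar p)-\theta(p)\leq\sum_m3m2^m\Big[\P(\bar K_m\cap D_m)\,b(\bar p)^2+2\P(\bar K_m)\,\Delta\,b(\bar p)\Big]\leq Ch\,b(\bar p)^2+C\Delta\,b(\bar p).
\]
Divide by $h$, let $h\downarrow0$ and use \eqref{eq: b_lipschitz}. For $p\in(p_c,p_1)$ we get
\begin{equation}\label{eq: upper}
\theta'(p)\leq C\,b(p).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: smooth}]
Analyticity was shown in Proposition~\ref{prop: analytic}. By \eqref{eq: compare}, \eqref{eq: lower} and \eqref{eq: upper}, $\theta'\asymp\sqrt\theta$ on $(p_c,p_1)$. By Lemma~\ref{lem: rare} and \eqref{eq: theta_ab}, $\theta(p)\to0$ as $p\downarrow p_c$. Integrating $(\sqrt\theta\,)'\asymp1$ gives $\theta(p)\asymp(p-p_c)^2$, and hence $\theta'(p)\asymp p-p_c$, on this interval. So $\theta$ is continuously differentiable across $p_c$, with $\theta'(p_c)=0$. The identity $\theta(1-p)=1-\theta(p)$ handles $1-p_c$. On the compact interval that remains, $\theta'$ is continuous, and it is positive by \eqref{eq: positive}.
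\end{proof}

\section{Higher degree: proof of Theorem~\ref{thm: jump}}\label{sec: jump}

Let $d\geq4$, and let $v$ be a neighbor of $o$. For each $t$, the configuration $\sigma(t)$ is a \emph{factor of i.i.d.}, that is, a measurable automorphism-equivariant function of i.i.d.\ vertex labels. We use two results about a $\{\pm1\}$-valued factor of i.i.d.\ $X$ on $\T_d$. The first is the edge--vertex inequality for Shannon entropy \cite{BS} (see \cite{BGH} for its history):
\begin{equation}\label{eq: entropy}
\tfrac d2\,H(X_o,X_v)\geq(d-1)H(X_o).
\end{equation}
The second is the bound \cite[Theorem~3.1]{BSV} on the correlation of neighbors:
\begin{equation}\label{eq: correlation}
|\mathrm{Cov}(X_o,X_v)|\leq\rho\,\mathrm{Var}(X_o),\qquad\rho=2\sqrt{d-1}/d.
\end{equation}

Call a vertex \emph{unhappy} if more than half of its neighbors disagree with it. Put
\[
m(t)=\P_p(\sigma_o(t)=+),\quad\mathcal E(t)=\P_p(\sigma_o(t)\neq\sigma_v(t)),\quad u(t)=\P_p(o\text{ is unhappy at time }t).
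\]
Clearly $\mathcal E\leq2m$. Let $J$ be the number of neighbors that disagree with $o$ minus the number that agree. By invariance, as in \cite{NNS},
\begin{equation}\label{eq: energy}
\mathcal E'(t)=-\tfrac2d\,\E_p\max(J,0)\leq-\tfrac2d\,u(t).
\end{equation}

\begin{lem}\label{lem: sparse}
There are $m_0,c>0$, depending only on $d$, such that $m(t)\leq m_0$ implies
\[
\mathcal E(t)\geq m(t)/2\qquad\text{and}\qquad\mathcal E(t+2)\leq(1-c)\mathcal E(t).
\]
\end{lem}
\begin{proof}
Write $m=m(t)$ and $\mathcal E=\mathcal E(t)$, and assume $m>0$. The pair $(\sigma_o(t),\sigma_v(t))$ equals $(+,+)$ with probability $m-\mathcal E/2$, and it equals each of $(+,-)$ and $(-,+)$ with probability $\mathcal E/2$. Since $x\log(1/x)\leq x\log(1/m)+m$, its entropy is at most $(m+\mathcal E/2)\log(1/m)+5m$. The entropy of $\sigma_o(t)$ is at least $m\log(1/m)$. So \eqref{eq: entropy} gives $d\mathcal E/2\geq(d-2-o(1))m$ as $m\to0$.

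Define the \emph{degree} of a $+$ vertex as its number of $+$ neighbors. Given $\sigma_o(t)=+$, the mean degree of $o$ is $d-d\mathcal E/(2m)$. For small $m_0$ this is at most $2.01$, which also gives $\mathcal E\geq m/2$.

We claim that
\begin{equation}\label{eq: dissipate}
\P_p(o\text{ is unhappy throughout }[t+1,t+2])\geq cm .
\end{equation}
With probability at least $m/4$, the vertex $o$ has spin $+$ and degree at most two. If $d\geq5$ it is then unhappy, and it stays so if neither it nor a neighbor rings in $[t,t+2]$.

Now let $d=4$. Let $m_1$ and $m_3$ be the probabilities that $o$ has spin $+$ and degree at most one, respectively at least three. The bound on the mean degree gives $m_3\leq0.01m+2m_1$. By invariance, the probability that $o$ has two $+$ neighbors of degree at least three is at most $2m_3$. Let $m_2$ be the probability that $o$ has spin $+$, degree two, and a $+$ neighbor of degree at most two. Then
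\[
m_2\geq m-m_1-3m_3\geq0.97m-7m_1,
\]
so $m_1+m_2\geq m/8$. In the first case $o$ is already unhappy. In the second, with probability bounded below, the neighbor in question rings in $[t,t+1]$ and flips to $-$, and there is no other ring within distance two of $o$ during $[t,t+2]$. This makes $o$ unhappy and proves \eqref{eq: dissipate}.

The lemma follows from \eqref{eq: energy}, \eqref{eq: dissipate} and $m\geq\mathcal E/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: jump}]
Suppose that $m(t_0)<m_0/4$ for some $t_0$. Then $\mathcal E(t)<m_0/2$ for all $t\geq t_0$, by \eqref{eq: energy}. By Lemma~\ref{lem: sparse}, the continuous function $m$ cannot reach $m_0$ after $t_0$. The same lemma then shows that $\mathcal E$, and hence $m$, decays exponentially. The expected number of flips of $o$ from $+$ to $-$ is at most $\int_0^\infty m(t)\,\mathrm dt<\infty$. So $\sigma_o$ fixates a.s., and since $m(t)\to0$ it fixates to $-$. Conversely, $\theta(p)=0$ implies $m(t)\to0$. We have shown that
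\[
\{p:\theta(p)=0\}=\bigcup_{t\geq0}\{p:\P_p(\sigma_o(t)=+)<m_0/4\}.
\]
This set is relatively open in $[0,1]$, and it is an interval that contains $0$ but not $1$. It therefore equals $[0,p_c)$ with $p_c>0$. At $p=p_c$ we have $m(t)\geq m_0/4$ for all $t$, so $\theta(p_c)\geq\limsup_tm(t)\geq m_0/4$.

Finally, a $+$ vertex that is not unhappy has degree at least $d/2$. Together with \eqref{eq: correlation}, this gives
\[
\tfrac12\big(m(t)-u(t)\big)\leq\P_{p_c}(\sigma_o(t)=\sigma_v(t)=+)\leq m(t)^2+\rho\,m(t).
\]
By \eqref{eq: energy}, $u$ is integrable, so $u(t)\to0$ along a sequence of times tending to infinity. Dividing by $m(t)\geq m_0/4$, we get $\theta(p_c)\geq\limsup_tm(t)\geq1/2-\rho$.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item For $d=3$, does $\theta(p)/(p-p_c)^2$ converge as $p\downarrow p_c$? Does $\theta$ have one-sided derivatives of all orders at $p_c$?
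\item Is $p_c<1/2$ for odd $d\geq5$, and is $p_c=1/2$ for even $d$? Numerical results for synchronous updates \cite{KM} suggest this dependence on parity.
\item For odd $d\geq5$, are $p_c$ and $1-p_c$ the only singularities of $\theta$? Our argument for $d=3$ uses that a vertex with the smallest possible majority has just two agreeing neighbors, so that such vertices form paths. In higher degree they can form branching trees.
\end{enumerate}

\end{document}
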